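\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Cup Games with Conflicts: the Price of Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cup game with conflicts is played on $n$ cups, some pairs of which cannot be served together. In each step, an adversary pours water at sustainable rates, and a player takes up to one unit out of every cup in a conflict-free set. A player who sees the exact heights can keep them all at most $n+1$. In the classical game, where every pair conflicts, Jasi\'nska, Kuszmaul and Lee showed that a constant additive error in the observed heights costs only a constant factor.

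We show that this robustness fails in general. With any constant additive error, the optimal backlog on the worst conflict graph is $n^{\Theta(n)}$. The lower bound holds for randomized algorithms on graphs of bounded degree, and the upper bound holds under arbitrary scheduling constraints. The same arguments show that the worst-case competitive ratio of buffer minimization with conflicts, an online problem introduced by Chrobak et al.\ in 2001, is $n^{\Theta(n)}$. On perfect graphs and line graphs, both quantities are $O(n^2)$. Finally, we determine how the backlog depends on the length $T$ of the game and on resource augmentation $\eps$: the worst case is $\min\{T^{1/3},\eps^{-1/2}\}$ up to factors polynomial in $n$, and logarithmically many cups suffice to attain it.
\end{abstract}

\section{Introduction}

The \defn{cup game} models a server that has to keep up with work arriving in $n$ buffers. An \defn{adversary} spreads a unit of water over $n$ cups, a \defn{player} takes up to a unit out of one cup, and the two alternate forever. The \defn{backlog} is the greatest height that a cup ever reaches. Always serving the fullest cup gives backlog $\ln n+O(1)$, which is optimal~\cite{DS87,Adler03}.

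Many systems can serve several buffers at once, though not in every combination. A switch serves a matching between its ports, and a wireless network serves a set of links that do not interfere. In the \defn{constrained cup game}, the player chooses from a given family of \defn{feasible sets} of cups, and the adversary may pour any convex combination of the indicator vectors of feasible sets. When the feasible sets are the independent sets of a graph, we speak of the \defn{cup game with conflicts}. As long as the player sees the exact heights, constraints do limited harm. The backlog is $O(\log n)$ for multiple processors~\cite{K20} and for matroids~\cite{IMZ21,AMP26}, it is polynomial for switches~\cite{RGT04}, and an argument based on Carath\'eodory's theorem gives $O(n)$ for every family~\cite{SWZ14}.

Jasi\'nska, Kuszmaul and Lee~\cite{JKL26} asked how much backlog guarantees rely on exact information. In their \defn{semi-oblivious} model, the player sees only estimates of the heights, chosen by the adversary. For the classical game, they proved that a multiplicative error $c>1$ raises the optimal backlog to $\Theta(n^{(c-1)/c})$. An additive error $c$ is almost harmless: the backlog becomes $(c+1)\ln n\pm O(c+1)$. Is a small additive error always harmless, or is this a special feature of serving one cup at a time?

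An older problem turns out to depend on the same question. In \defn{buffer minimization with conflicts}, introduced by Chrobak, Csirik, Imreh, Noga, Sgall and Woeginger~\cite{Chrobak01}, arbitrary amounts of work arrive at the vertices of a conflict graph, and the largest load of an online scheduler is compared with that of the best offline schedule. Chrobak et al.\ proved that every graph has a finite competitive ratio, that the ratio is logarithmic on cliques, and that on trees it is at most linear in the diameter. Sharper bounds are known for small graphs and short paths~\cite{Chrobak01,HS21}. To our knowledge, it has remained open whether a polynomial ratio is achievable on all graphs.

\subsection{Our Results}

Our main result is that, for every constant additive error $c>0$, the optimal backlog on the worst $n$-vertex conflict graph is
\[
n^{\Theta(n)}.
\]
We give a deterministic algorithm with backlog at most $(n+1)(1+c\,n^{n/2})$ in every constrained cup game (Theorem~\ref{thm:upper}). We then construct graphs of bounded degree on which every algorithm, even a randomized one, suffers backlog $c\cdot n^{\Omega(n)}$ (Theorem~\ref{thm:lower}). Thus an arbitrarily small constant error takes the backlog from at most linear to superexponential. The lower bound also holds for multiplicative error $1+c$, although we have no upper bound in that model.

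Our second result is that the optimal competitive ratio for buffer minimization with conflicts is also $n^{\Theta(n)}$ in the worst case (Theorem~\ref{thm:buffer}). So there is no polynomial ratio, and not even one of the form $2^{O(n)}$. For perfect graphs and line graphs, on the other hand, our algorithm achieves backlog and competitive ratio $O(n^2)$.

A superexponential backlog takes a long time to build, and one may hope to avoid it by slowing the adversary down. Our third result quantifies both effects (Theorem~\ref{thm:short}). Suppose that the game lasts $T$ steps and the adversary's rates are scaled by $1-\eps$, and let $\tau=\min\{T^{1/3},\eps^{-1/2}\}$. Then backlog $O(n^{3/2}\tau)$ is always achievable, while backlog $\Omega(\tau/\log\tau)$ can be forced with only $O(\log\tau)$ cups.

All of these bounds concern information. The lower bounds hold against players with unlimited computing power, and we do not claim that our algorithm runs in polynomial time.

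\subsection{Other Related Work}

The clique case of buffer minimization was also solved in~\cite{BFLN02,FK04}. Andrews, Jung and Stolyar~\cite{AJS07} study the stability of Max-Weight scheduling under adversarial arrivals at critical load. Games in which the player empties a feasible set of cups completely are studied in~\cite{BHW11} and, for fixed rates, in~\cite{MMNS26}. A cube-root dependence on time appears in the variable-processor cup game~\cite{KN22}. Closer to our setting, it appears in Rote's analysis of pursuit in the Euclidean plane with an imprecise target location~\cite{Rote03}.

Our proofs borrow three ideas. Serving the heaviest set in a convex decomposition is the method used with exact information by Shah, Walton and Zhong~\cite{SWZ14}. The fact that equations with coefficients $0,\pm1$ can force weights of size $n^{\Omega(n)}$ goes back to H{\aa}stad~\cite{Has94} and to Alon and V\~u~\cite{AV97}; we need $n^{\Omega(n)}$ such systems to coexist in one polytope, and we give a direct construction. Finally, we hide auxiliary variables by permuting the colors of a $3$-coloring, as in the zero-knowledge proof of Goldreich, Micali and Wigderson~\cite{GMW91}.

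\section{Preliminaries}

We assume that every single cup is feasible and that subsets of feasible sets are feasible. Let $P\subseteq[0,1]^n$ be the convex hull of the indicator vectors $\one_S$ of feasible sets. Then $P$ contains every nonnegative vector with sum at most $1$. It is also \defn{down-closed}: if $0\le x\le y$ and $y\in P$, then $x\in P$. Inequalities, maxima and minima of vectors are taken coordinatewise.

Following~\cite{JKL26}, we write $f(t)$ and $g(t)$ for the vectors of heights before and after the adversary's move in step $t$. Initially $f(1)=0$. In step $t$, the adversary pours some $q(t)\in P$, so that $g(t)=f(t)+q(t)$. It then reports estimates $g'(t)$ satisfying
\[
g(t)\le g'(t)\le g(t)+c\one .
\]
The player, who sees only the estimates, picks a feasible set $S_t$, and $f(t+1)=\max\{g(t)-\one_{S_t},0\}$. The backlog is $\sup_t\|g(t)\|_\infty$. With multiplicative error $1+c$, the estimates instead satisfy $g(t)\le g'(t)\le(1+c)g(t)$.

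Let $\rho(P)$ be the smallest nonzero Euclidean distance between a vertex of $P$ and the hyperplane spanned by a facet of $P$.

\begin{fact}\label{fact:rho}
We always have $\rho(P)\ge n^{-(n-1)/2}$. If every facet has a normal in $\{0,\pm1\}^n$, then $\rho(P)\ge n^{-1/2}$.
\end{fact}
\begin{proof}
Let $v_1,\dots,v_n$ be affinely independent vertices of a facet, and let $v$ be a vertex outside it. The integer vectors $v_2-v_1,\dots,v_n-v_1,v-v_1$ span a parallelepiped of volume at least $1$. Each has length at most $\sqrt n$, so the base spanned by the first $n-1$ has volume at most $n^{(n-1)/2}$. This gives the first bound. For the second, if $u$ is an integer normal of the facet, then the distance is $|\ip{u}{v-v_1}|/\|u\|_2\ge1/\|u\|_2$.
\end{proof}

The second case includes perfect graphs~\cite{Chv75}, line graphs~\cite{Edm65}, and matroids and intersections of two matroids~\cite{Edm70}. We also use the following standard formula, which is immediate by induction on $t$.

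\begin{fact}\label{fact:height}
Suppose that a cup starts empty, and in each step $t$ receives $a(t)\ge0$ units and then loses $b(t)\ge0$ units, or all of its water if it holds less. Its height just after the arrival in step $t$ is
\[
\max_{1\le s\le t}\Bigl(\sum_{t'=s}^{t}a(t')-\sum_{t'=s}^{t-1}b(t')\Bigr).
\]
\end{fact}

\section{The Semi-Oblivious Cup Game with Conflicts}

We prove the upper bound in Section~\ref{sec:upper} and the matching lower bound in Section~\ref{sec:lower}.

\subsection{The Projection Algorithm}\label{sec:upper}

The \defn{projection} algorithm has a parameter $\lambda\ge1$. Let $\mu=(n+1)\lambda$. In each step, the algorithm finds the point $\hat z$ of $\mu P$ that is closest to $g'(t)$ in Euclidean distance. By Carath\'eodory's theorem, it can write $\hat z=\sum_S\theta_S\one_S$ using at most $n+1$ feasible sets, with nonnegative coefficients that sum to $\mu$. It serves a set $S$, possibly empty, with $\theta_S\ge\lambda$.

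\begin{theorem}\label{thm:upper}
In every constrained cup game with additive error $c\ge0$, the \textbf{projection} algorithm with $\lambda=1+c\sqrt n/\rho(P)$ has backlog at most $(n+1)\lambda$, and it never serves a cup of height less than $1$. In particular, the backlog is at most $(n+1)(1+c\,n^{n/2})$. For perfect graphs, line graphs and intersections of two matroids, it is at most $(n+1)(1+cn)$.
\end{theorem}

\begin{proof}
We maintain the invariant $f(t)\in(\mu-1)P$. It implies that $g=g(t)$ lies in $\mu P$, so that no height exceeds $\mu$. Projection onto a convex set does not increase distances, and hence
\[
\|\hat z-g\|_2\le\|g'(t)-g\|_2\le c\sqrt n .
\]
Let $S$ be the set served. It suffices to prove that $g-\one_S\in(\mu-1)P$, since this vector is then nonnegative and equal to $f(t+1)$. Take a facet inequality $\ip{u}{x}\le b$ of $P$ with $\|u\|_2=1$, and let $s=b-\ip{u}{\one_S}$. We must show that $\mu b-\ip{u}{g}\ge s$.

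\paragraph{Case 1: $s=0$.} The inequality holds because $g\in\mu P$.

\paragraph{Case 2: $s>0$.} Here $s\ge\rho(P)$. Every set in the decomposition of $\hat z$ satisfies the facet inequality, so $\mu b-\ip{u}{\hat z}\ge\theta_S s\ge\lambda s$. Therefore
\[
\mu b-\ip{u}{g}\ge\lambda s-c\sqrt n\ge s .
\]

This proves the invariant. The explicit bounds follow from Fact~\ref{fact:rho}.
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a conflict graph on $n$ cups, of maximum degree $O(1)$, with the following property. For every $c>0$ and every (even randomized) algorithm, the adversary can force expected backlog $c\cdot n^{\Omega(n)}$ with additive error $c$. It can do the same with multiplicative error $1+c$. In both cases the pours are fixed in advance, and only the estimates depend on the player's moves.
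\end{theorem}

The idea is to measure the water with a weight vector $w$ that changes over time. While the adversary pours a point of $P$ that maximizes $\ip{w}{\cdot}$, the player cannot reduce the weighted amount of water. The adversary secretly chooses between two nearby maximizers, and afterwards tilts $w$ in favor of the one it chose. If the expected change in $w$ is small, then the player gains little by trying to anticipate the tilt.

The following definition records what this strategy needs. For $N\ge2$ and $0\le i<N$, write $i^+=\min\{i+1,N-1\}$ and $i^-=\max\{i-1,0\}$. A \defn{ladder} of length $N$ in a polytope consists of vectors $w_0,\dots,w_{N-1}$ and, for each $i$, two points $q_i^+,q_i^-$ that both maximize $\ip{w_i}{\cdot}$ over the polytope. We say that it has \defn{width} $\delta$, \defn{gain} $\gamma$, \defn{norm} $W$ and \defn{drift} $D$ if, for all $i$,
\[
\|q_i^+-q_i^-\|_\infty\le\delta,\qquad
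\ip{w_{i^+}-w_{i^-}}{q_i^+-q_i^-}\ge\gamma,\qquad
\|w_i\|_1\le W,
\]
and if
\[
\frac1N\sum_{i=0}^{N-1}\|D_i\|_1\le D,
\qquad\text{where } D_i=\frac{w_{i^+}+w_{i^-}}2-w_i .
\]

The proof uses three lemmas. The first turns a ladder into an adversary, the second transfers ladders from circuits to conflict graphs, and the third constructs a very long ladder.

We state the first lemma for a \defn{server}. This is an online algorithm that starts with load $0\in\mathbb R^n$. In step $t$, it sees an \defn{arrival} $a(t)\ge0$, adds it to its load, and then subtracts a vector of $P$ of its choice, keeping the load nonnegative. Its \defn{peak} is the largest coordinate that the load ever has. The parameter $\eps$ below will be $0$ until Section~\ref{sec:short}.

\begin{lemma}\label{lem:walk}
Suppose that $P$ has a ladder as above, and let $L,m\ge1$ be integers and $0\le\eps<1$. For every randomized server, there are fixed sequences of arrivals $a(t)$ and of pours $q(t)$, for $1\le t\le mL+1$, such that:
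\begin{enumerate}
\item each $q(t)$ is one of the points $(1-\eps)q_i^\pm$;
\item over any interval of steps, the totals of $a$ and $q$ differ by at most $L\delta$ in each coordinate;
\item the expected peak of the server on the arrivals $a(t)$ is at least
\[
B^*=\frac{L\bigl((1-\eps)\gamma-4\eps W\bigr)}{4(D+W/m)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $I_1$ uniformly from $\{0,\dots,N-1\}$ and independent uniform signs $\sigma_1,\sigma_2,\dots$, and set $I_{h+1}=I_h^{\sigma_h}$. This walk has a symmetric transition matrix, so every $I_h$ is uniform.

Divide time into phases of $L$ steps. In phase $h$, with $i=I_h$, every pour is $(1-\eps)q_i^{\sigma_h}$, and every arrival is $(1-\eps)\min\{q_i^+,q_i^-\}$. Over the phase, these arrivals fall short of the pours by a vector in $[0,L\delta]^n$. We add this \defn{shortfall} to the first arrival of the next phase. At all times, the cumulative pours minus the cumulative arrivals lie in $[0,L\delta]^n$. Thus every outcome has the first two properties.

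Let $B$ be the maximum, over the finitely many outcomes, of the server's expected peak. We show that $B\ge B^*$. For a given outcome, let $x_h$ be the load at the end of phase $h$, averaged over the server's coins, plus the shortfall of phase $h$. Let $x_0=0$. The shortfall arrives before the server moves again, so $0\le x_h\le B\one$ for $h\le m$.

Condition on $I_1,\sigma_1,\dots,\sigma_{h-1}$, and let $i=I_h$. This determines all arrivals through phase $h$. Hence
\[
x_h=x_{h-1}+(1-\eps)L\,q_i^{\sigma_h}-Lp
\]
for a point $p\in P$ that does not depend on $\sigma_h$. Write $x_h=\bar x+\sigma_h\zeta$, where $\zeta=(1-\eps)L(q_i^+-q_i^-)/2$. The vector $\bar x$ is the average of the two possible values of $x_h$, so $\|\bar x\|_\infty\le B$. Both points $q_i^\pm$ maximize $\ip{w_i}{\cdot}$, and the maximum is at most $W$, so
\[
\ip{w_i}{\bar x}\ge\ip{w_i}{x_{h-1}}-\eps LW .
\]
Averaging over $\sigma_h$, we obtain
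\begin{align*}
\E_{\sigma_h}\ip{w_{I_{h+1}}}{x_h}
&=\ip{w_i+D_i}{\bar x}+\tfrac12\ip{w_{i^+}-w_{i^-}}{\zeta}\\
&\ge\ip{w_i}{x_{h-1}}-\eps LW-B\|D_i\|_1+(1-\eps)L\gamma/4 .
\end{align*}
Now take expectations, use that $I_h$ is uniform, and sum over $h\le m$. This gives
\[
WB\ge\E\ip{w_{I_{m+1}}}{x_m}\ge m\bigl((1-\eps)L\gamma/4-\eps LW-BD\bigr),
\]
which rearranges to $B\ge B^*$.
\end{proof}

\begin{corollary}\label{cor:cups}
In the setting of Lemma~\ref{lem:walk}, an adversary with additive error $2L\delta$ can force expected backlog $B^*-L\delta$ against any randomized player within $mL+1$ steps. It uses a fixed sequence of pours of the form $(1-\eps)q_i^\pm$.
\end{corollary}

\begin{proof}
Turn the player into a server as follows. If the server's load after the arrival in step $t$ is $\bar g(t)$, it shows the player the estimates $\bar g(t)+L\delta\one$, receives a set $S_t$, and subtracts $\min\{\bar g(t),\one_{S_t}\}\in P$. Take the sequences that Lemma~\ref{lem:walk} provides for this server.

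The adversary pours $q(t)$, simulates the server on the arrivals $a(t)$, and reports the server's estimates. By Fact~\ref{fact:height} and the second property of the lemma, $\|g(t)-\bar g(t)\|_\infty\le L\delta$ for all $t$. So the estimates are valid, and the backlog is at least the server's peak minus $L\delta$.
\end{proof}

We next show that it is enough to find a ladder in a $0/1$ polytope that has a short description. A \defn{verifier} for $A\subseteq\{0,1\}^r$ is a Boolean circuit $C$ of fan-in two such that $x\in A$ if and only if $C(x,y)=1$ for some $y$. It is routine to encode a circuit by independent sets. The difficulty is that cups for the internal gates could give away the adversary's secret. We therefore need their rates to be independent of $x$.

\begin{lemma}\label{lem:graph}
Suppose that $A\subseteq\{0,1\}^r$ has a verifier of size $s$, and that $\conv(A)$ has a ladder of width $\delta$, gain $\gamma$, norm $W$ and drift $D$. Then there is a conflict graph with $n=O(r+s)$ cups and maximum degree $O(1)$ whose polytope has a ladder of width $\delta/6$, gain $\gamma$, norm $(n+6)W$ and drift $6D$. The graph depends only on the verifier. If the original points lie in $[1/4,3/4]^r$, then all coordinates of the new points are at least $1/24$.
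\end{lemma}

\begin{proof}
Apply the standard reductions from circuits to 3-SAT and from 3-SAT to $3$-coloring~\cite{GJS76}. They produce a graph $J$ with $O(r+s)$ vertices and edges, containing a triangle $t_0,t_1,t_2$ and vertices $v_1,\dots,v_r$, with the following property. As $\chi$ ranges over the proper colorings of $J$ by $\{0,1,2\}$ that satisfy $\chi(t_a)=a$ for each $a$, the vector $(\chi(v_1),\dots,\chi(v_r))$ ranges over exactly $A$.

Our cups are partitioned into cliques, called \defn{blocks}. Each vertex $v$ of $J$ has a block of three cups $(v,\kappa)$, one for each color $\kappa$. Each $j\le r$ has a block of twelve cups $(j,b,\pi)$, where $b\in\{0,1\}$ and $\pi$ is a permutation of the colors. The conflicts between blocks are:
\begin{itemize}
\item $(u,\kappa)$ with $(v,\kappa)$, whenever $uv$ is an edge of $J$;
\item $(j,b,\pi)$ with $(t_a,\kappa)$, whenever $\kappa\ne\pi(a)$;
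\item $(j,b,\pi)$ with $(v_j,\kappa)$, whenever $\kappa\ne\pi(b)$.
\end{itemize}
Call an independent set \defn{full} if it meets every block. A full set specifies a proper coloring of $J$, and all of its cups $(j,b_j,\pi)$ use the permutation $\pi$ given by the colors of the triangle. Applying $\pi^{-1}$ to the coloring shows that $(b_1,\dots,b_r)\in A$. We say that the set \defn{encodes} this vector.

Conversely, take $x\in A$ and a coloring $\chi$ that yields it. The six colorings $\pi\circ\chi$ give six full sets. Their average $\phi(x)$ equals
\[
\tfrac13\ \text{ on each }(v,\kappa),\qquad
\tfrac{x_j}{6}\ \text{ on each }(j,1,\pi),\qquad
\tfrac{1-x_j}{6}\ \text{ on each }(j,0,\pi).
\]
These formulas are affine in $x$, so they define a map $\phi$ from $\conv(A)$ into the polytope of the graph. The new points are $\phi(q_i^\pm)$.

Let $\hat w_i$ place the $j$th entry of $w_i$ on each of the six cups $(j,1,\pi)$, and zero on all other cups. The new weight vectors are $\hat w_i+W\one$. If there are $h$ blocks, then a full set encoding $x$ has weight $hW+\ip{w_i}{x}$. Any other independent set has weight at most $(h-1)W$ plus the sum of the positive entries of $w_i$. Since $\|w_i\|_1\le W$, this is at most $hW+\ip{w_i}{x}$ for every $x\in A$. Hence the points $\phi(q_i^\pm)$ are maximizers. The claimed parameters follow, because $\ip{\hat w_i}{\phi(x)}=\ip{w_i}{x}$ and the term $W\one$ cancels in the gain and the drift.

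Finally we reduce the degree. Replace each block that has conflicts with $d\ge2$ other blocks by a path of $d$ copies of itself. Each copy takes over the conflicts with one neighboring block, and cups in consecutive copies conflict unless they are copies of the same cup. A full set must make the same choice in all copies. So the argument above is unchanged if $\phi$ is repeated on every copy and $\hat w_i$ is placed on the first copy only. There are still $O(r+s)$ cups, and each block has conflicts with at most three others.
\end{proof}

It remains to construct the ladder. Its weight vectors will be a long arithmetic progression, which has no drift except at its two ends, plus a much smaller correction.

\begin{lemma}\label{lem:ladder}
Let $k\ge4$ be a power of two, and let $N=k^k$. There is a set $A\subseteq\{0,1\}^{O(k)}$ with a verifier of size $O(k)$ such that, for all sufficiently small $\delta>0$, the polytope $\conv(A)$ has a ladder of width $\delta$, gain $2\delta N^3$ and drift $O(N^2)$. All coordinates of its points lie in $[1/4,3/4]$.
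\end{lemma}

\begin{proof}
We first work with vectors whose entries are $0,\pm1$, and convert them to bits at the end.

\paragraph{Step 1: A linear system for each $i$.}
We use $O(k)$ unknowns, called \defn{registers}, and we identify a homogeneous linear equation with its vector of coefficients. Let $H$ be the Sylvester--Hadamard matrix $H_{ab}=(-1)^{a\cdot b}$, where $0\le a,b<k$ and $a\cdot b$ is the inner product of the binary expansions. It satisfies $H^2=kI$. A \defn{multiplier} consists of registers $u_0,\dots,u_k,y_0,\dots,y_{k-1}$ and the equations
\[
y_a=\sum_{b=0}^{k-1}H_{ab}u_b,\qquad
u_{a+1}=\sum_{b=0}^{k-1}H_{ab}y_b\qquad(0\le a<k).
\]
Given the first group, the second says exactly that $u_{a+1}=ku_a$. So each value of the \defn{input} $u_0$ extends to a unique solution. In it, $u_j=k^ju_0$, the \defn{output} $u_k$ equals $Nu_0$, and the absolute values of all the registers sum to $O(N|u_0|)$.

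Form a chain of four multipliers, identifying the output of each with the input of the next. From now on, $u_0,\dots,u_k$ are the registers of the first multiplier, and $\alpha$ is the output of the last. Form a second chain of three multipliers, with input $z$ and final output $\beta$. Add registers $z_1,\dots,z_{k-1}$ and the equation $z=z_1+\dots+z_{k-1}$. We call all of these equations \defn{fixed}. For $1\le d<k$ and $U\subseteq\{0,\dots,k-1\}$, let $v_{d,U}$ be the \defn{optional} equation
\[
z_d=\sum_{j\in U}u_j .
\]
All coefficients in all of the equations are $0$ or $\pm1$.

For $0\le i<N$, write $i=\sum_{j<k}i_jk^j$ in base $k$, and let $U_d(i)=\{j:i_j\ge d\}$. Let $\mathcal E_i$ consist of the fixed equations and the equations $v_{d,U_d(i)}$ for $1\le d<k$. In this system each value of $u_0$ extends to a unique solution. Thus the solutions are the multiples of the solution $x_i$ with $u_0=1$. Each $j$ lies in exactly $i_j$ of the sets $U_d(i)$, so in $x_i$ we have
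\[
u_j=k^j,\qquad 0\le z_d<N,\qquad z=i,\qquad \alpha=N^4,\qquad \beta=N^3i .
\]
Let $\xi_i$ have entry $1$ at register $\beta$, entry $-i/N$ at register $\alpha$, and zeros elsewhere. Then $\|\xi_i\|_\infty=1$ and
\begin{equation}\label{eq:xi}
\ip{x_{i'}}{\xi_i}=N^3(i'-i)\qquad\text{for all } 0\le i'<N .
\end{equation}
In particular, $\xi_i$ is orthogonal to every solution of $\mathcal E_i$. It is therefore a linear combination of the equations, say $\xi_i=\sum_{v\in\mathcal E_i}\theta_{i,v}\,v$.

\paragraph{Step 2: Placing each system on a face.}
We add $O(k)$ coordinates that hold a \defn{label} $\ell(v)$ for each equation $v$. A fixed equation has label $0$. The label of $v_{d,U}$ has three parts: the vector $\one_U$, the $d$th unit vector of length $k-1$, and the binary expansion of $(2d-1)|U|$, which fits in $2\log_2k+1$ bits.

Define $\psi_i(d,U)=\sum_{j\in U}(2i_j-2d+1)$. The terms of this sum are odd integers, and they are positive exactly for $j\in U_d(i)$. So for each $d$, the unique maximizer of $\psi_i(d,\cdot)$ is $U_d(i)$. Let $h_i$ be the weight vector on the label coordinates that has $2i_j$ on coordinate $j$ of the first part, $-\psi_i(d,U_d(i))$ on coordinate $d$ of the second part, and $-2^b$ on bit $b$ of the third part. Then $\|h_i\|_1=O(k^3)$ and
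\[
\ip{h_i}{\ell(v_{d,U})}=\psi_i(d,U)-\psi_i(d,U_d(i)).
\]
This is $0$ if $U=U_d(i)$, and at most $-1$ otherwise.

Let $A'$ consist of the zero vector and the vectors $(\pm v,\ell(v))$ for all equations $v$, fixed and optional. Let $w_i'=(x_i,Nh_i)$. If $v\in\mathcal E_i$, then both vectors $(\pm v,\ell(v))$ have weight $0$ under $w_i'$. If $v\notin\mathcal E_i$, then $v$ is optional and $|\ip{x_i}{v}|<N$, while the label contributes at most $-N$. Hence the maximum of $\ip{w_i'}{\cdot}$ over $A'$ is $0$. It is attained at the zero vector and at $(\pm v,\ell(v))$ for every $v\in\mathcal E_i$.

\paragraph{Step 3: The ladder.}
Let $\delta$ be small enough that $\delta\sum_v|\theta_{i,v}|\le1/2$ for all $i$, and set
\[
p_i^\pm=\delta\sum_{v\in\mathcal E_i}|\theta_{i,v}|\,\bigl(\pm\operatorname{sgn}(\theta_{i,v})\,v,\ \ell(v)\bigr).
\]
Each of these points is a convex combination of maximizers of $\ip{w_i'}{\cdot}$, with the remaining weight on the zero vector. Its entries lie in $[-1/2,1/2]$. The labels cancel in the difference, so $p_i^+-p_i^-=(2\delta\xi_i,0)$.

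Now let $A$ be the set of pairs $(x,x')$ of $0/1$ vectors with $x-x'\in A'$. For $p\in A'$, the average of all pairs with difference $p$ is $\bigl(\frac{\one+p}2,\frac{\one-p}2\bigr)$. Therefore
\[
w_i=(w_i',-w_i'),\qquad
q_i^\pm=\Bigl(\frac{\one+p_i^\pm}2,\ \frac{\one-p_i^\pm}2\Bigr)
\]
is a ladder in $\conv(A)$. It has width $\delta$, and the coordinates of its points lie in $[1/4,3/4]$. By~\eqref{eq:xi},
\[
\ip{w_{i^+}-w_{i^-}}{q_i^+-q_i^-}=2\delta N^3(i^+-i^-)\ge2\delta N^3 .
\]

To bound the drift, split $w_i$ into three parts. The entries for the first chain do not depend on $i$, and contribute nothing to $D_i$. The entries for the second chain are $i$ times a fixed vector of $\ell_1$ norm $O(N^3)$. They contribute only when $i\in\{0,N-1\}$, and so add $O(N^2)$ to the average of $\|D_i\|_1$. The entries for $z_1,\dots,z_{k-1}$ and for the labels have $\ell_1$ norm $O(k^3N)=O(N^2)$. Thus the drift is $O(N^2)$.

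\paragraph{Step 4: The verifier.}
The witness names a vector of $A'$. It gives one of $O(1)$ types (zero, the equation for $z$, an optional equation, or one of the two groups in one of the seven multipliers), a sign, an index $a$ or $d$ in binary, and a set $U$. The circuit builds this vector and compares it with $x-x'$. A row of $H$ takes $O(k)$ gates, since each parity $a\cdot b \bmod 2$ follows by one XOR from the parity in which the leading bit of $b$ is deleted. Decoding an index into a unit vector takes $O(k)$ gates, as does computing $|U|$ with a tree of adders. The product $(2d-1)|U|$ takes $O(\log^2k)$ gates. Selecting the type and sign and making the comparison take $O(1)$ gates per coordinate.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:ladder} and~\ref{lem:graph}, there is a conflict graph with $O(k)$ cups and bounded degree which, for all sufficiently small $\delta$, has a ladder of width $\delta$, gain $\gamma=12\delta N^3$ and drift $D=O(N^2)$. Choose $k=\Omega(n)$ so that this graph has at most $n$ cups, and pad it with isolated cups that receive no water and are reported as empty. Then $N=k^k=n^{\Omega(n)}$.

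For any $\eta>0$, we may take $L$ large, $\delta=\eta/L$, $m\ge W/D$ and $\eps=0$. The bound in Lemma~\ref{lem:walk} becomes
\begin{equation}\label{eq:final}
B^*\ge\frac{L\gamma}{8D}=\Omega(\eta N),\qquad\text{with }L\delta=\eta .
\end{equation}
For additive error $c$, apply Corollary~\ref{cor:cups} with $\eta=c/2$. The expected backlog is at least $B^*-\eta=\Omega(cN)$.

For multiplicative error $1+c$, take $\eta=c/48$. Every cup of the unpadded graph receives at least $1/24$ in every step. Its estimate therefore exceeds its height $g_j(t)$ by at most $c/24\le c\,g_j(t)$, as required.
\end{proof}

\section{Buffer Minimization with Conflicts}

In the problem of Chrobak et al.~\cite{Chrobak01}, time is continuous. Tasks arrive online, and each adds work to the loads of some vertices of a conflict graph. At every moment, the scheduler processes an independent set of vertices, each at unit speed. Its cost is the largest load that any vertex ever has, and $\mathrm{OPT}$ denotes the least cost of an offline schedule. An algorithm is $R$-competitive if its expected cost is at most $R\cdot\mathrm{OPT}$ on every fixed input.

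The scheduler knows its own loads exactly. What it does not know is how much work the offline schedule has completed at each vertex. The arrivals reveal this only up to an additive error of $\mathrm{OPT}$, and so the scheduler is in effect playing a semi-oblivious cup game.

\begin{theorem}\label{thm:buffer}
Every conflict graph on $n$ vertices has a deterministic $O(n^{n/2+1})$-competitive algorithm. For perfect graphs and line graphs, the ratio improves to $O(n^2)$. There are graphs of bounded degree on which every (even randomized) algorithm has competitive ratio $n^{\Omega(n)}$.
\end{theorem}

\begin{proof}
For the upper bound, suppose first that we know a bound $Z\ge\mathrm{OPT}$. Rescale time and work so that $Z=1$. Run the \textbf{projection} algorithm of Theorem~\ref{thm:upper} with $c=1$. At each integer time $t\ge1$, give it the current loads as estimates, and process the set $S_t$ that it returns during $[t,t+1)$.

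For the analysis, let $A(t)$ be the vector of work that has arrived by time $t$, and let $Q(t)$ be the work that an optimal schedule has completed. Then $Q(t)-Q(t-1)\in P$ and $0\le A(t)-Q(t)\le\one$. Consider the cup game with pours $Q(t)-Q(t-1)$. We claim that its heights are $g(t)=Q(t)-\sum_{t'<t}\one_{S_{t'}}$, and that our loads at time $t$ are $g(t)+A(t)-Q(t)$. Indeed, if this holds through time $t$, then the estimates so far are valid. Theorem~\ref{thm:upper} then gives $\one_{S_t}\le g(t)\le\mu\one$. So a full unit leaves each vertex of $S_t$ in both systems, and the claim holds at time $t+1$. Each coordinate of $Q$ grows by at most $1$ between consecutive integer times. Hence our loads never exceed $(\mu+2)Z$.

To dispense with knowing $Z$, keep it equal to the smallest integer power of two that is at least the optimal cost of the input so far. Whenever a task increases $Z$, set aside all older work and restart the algorithm with that task. The values of $Z$ sum to less than $4\cdot\mathrm{OPT}$, so the ratio is at most $4(\mu+2)$. Theorem~\ref{thm:upper} gives the stated bounds.

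For the lower bound, use the graph of Theorem~\ref{thm:lower}. If tasks arrive only at integer times, an online scheduler is a server, since the work it completes in one unit of time lies in $P$. Apply Lemma~\ref{lem:walk} with the parameters of~\eqref{eq:final} and $\eta=1$. The scheduler's expected cost on the arrivals $a(t)$ is $\Omega(N)=n^{\Omega(n)}$. An offline schedule can divide $[t,t+1)$ among independent sets according to a convex decomposition of $q(t)$. By Fact~\ref{fact:height} and the second property of the lemma, its loads never exceed $L\delta+1=2$.
\end{proof}

\section{Short Games and Resource Augmentation}\label{sec:short}

We return to the cup game. Suppose that it lasts $T\le\infty$ steps and that every pour must lie in $(1-\eps)P$, where $0\le\eps<1$. Assume that $\tau=\min\{T^{1/3},\eps^{-1/2}\}$ is finite.

\begin{theorem}\label{thm:short}
Fix a constant additive error $c>0$. In every constrained cup game, the \textbf{projection} algorithm with $\lambda=\tau$ has backlog $O(n^{3/2}\tau)$. Conversely, for all sufficiently large $\tau$, there is a conflict graph with $O(\log\tau)$ cups and bounded degree on which the adversary can force expected backlog $\Omega(\tau/\log\tau)$ against any randomized algorithm.
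\end{theorem}

\begin{proof}
We begin with the upper bound. The heights may now leave $\mu P$, so we track the Euclidean distance $e_t=\dist(g(t),\mu P)$. Note that $e_1=0$.

Write $g=g(t)$ and $g'=g'(t)$, and let $z$ and $\hat z$ be their projections onto $\mu P$. Since $\ip{g'-\hat z}{z-\hat z}\le0$,
\[
\|g-z\|_2^2\ge\|g-\hat z\|_2^2+\|z-\hat z\|_2^2-2\ip{g-g'}{z-\hat z}
\ge\|g-\hat z\|_2^2-\|g-g'\|_2^2 .
\]
Thus $\|g-\hat z\|_2^2\le e_t^2+c^2n$. The point $y=(1-1/\lambda)z+\hat z/\lambda$ has a decomposition of total weight $\mu$ in which $S_t$ has coefficient at least $1$. Hence $y-\one_{S_t}\in(\mu-1)P$. Raising the negative entries of $g-\one_{S_t}$ to zero can only bring it closer to this point. By convexity of the squared norm,
\[
\dist\bigl(f(t+1),(\mu-1)P\bigr)^2\le\|g-y\|_2^2\le e_t^2+\Delta,
\qquad\text{where }\Delta=c^2n/\lambda .
\]

Next write $f(t+1)=z'+v$, where $z'$ is its projection onto $(\mu-1)P$. We have $v\ge0$ because $P$ is down-closed. If $v=0$, then $e_{t+1}=0$. Otherwise let $\theta=\min\{1,\eps/\|v\|_1\}$. Then $\theta v\in\eps P$, so $z'+q(t+1)+\theta v\in\mu P$ and $e_{t+1}\le(1-\theta)\|v\|_2$. Using $\|v\|_1\le\sqrt n\|v\|_2$, we conclude that
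\[
e_{t+1}\le\max\Bigl\{0,\ \sqrt{e_t^2+\Delta}-\eps/\sqrt n\Bigr\}.
\]
By induction, $e_t\le\sqrt{t\Delta}$, and also $e_t\le\Delta\sqrt n/(2\eps)$ when $\eps>0$. If $\tau=T^{1/3}$, the first bound is at most $c\sqrt n\,\tau$. If $\tau=\eps^{-1/2}$, the second equals $c^2n^{3/2}\tau/2$. In either case, every height is at most $\mu+e_t=O(n^{3/2}\tau)$.

For the lower bound, we need a ladder that produces its backlog quickly. Let $N=2^k$ with $k$ large, and let $K$ be the power of two in $[kN,2kN)$. Consider integers $z\in[0,N)$, $a,b\in[0,2K)$ and $a',b'\in[0,2NK)$, written in binary. Put $X=a-b$ and $Y=a'-b'$, and let $A$ be the set of bit strings for which
\[
(X,Y)=(0,0)\qquad\text{or}\qquad(X,Y)=(1,z).
\]
This set has $O(k)$ coordinates and a verifier of size $O(k)$.

Regard $X$ and $Y$ as linear functions of the bits. For $0\le i<N$, let $Z_i=\sum2^jz_j$, where $z_j$ is bit $j$ of $z$ and the sum is over the positions $j<k$ at which $i$ has a zero bit. Define
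\[
w_i=Y-iX-Z_i .
\]
Since $Z_i\ge0$ and $z\le i+Z_i$, this function is at most $0$ on $A$. It equals $0$ on $A$ whenever $z=i$.

To define the points, fix $z=i$, and choose $b$ uniformly from $[0,K)$ and $b'$ uniformly from $[0,NK)$. Let $q_i^+$ be the expected bit string when $(a,a')=(b,b')$. Let $q_i^-$ be the expected bit string when $(a,a')=(b+1,b'+i)$. In both cases, $a$ is uniform modulo $K$ and $a'$ is uniform modulo $NK$. So the two points differ only in the leading bits of $a$ and $a'$, by $1/K$ and $i/(NK)$ respectively. Thus the ladder has width $1/K$. It has gain $1$, since $\ip{w_{i^+}-w_{i^-}}{q_i^+-q_i^-}=i^+-i^-$. It has norm $9NK$, since $\|X\|_1<4K$, $\|Y\|_1<4NK$ and $\|Z_i\|_1<N$. Finally, bit $j$ of $i$ changes fewer than $N/2^j$ times as $i$ goes from $0$ to $N-1$, so
\[
\sum_{i=0}^{N-1}\|D_i\|_1\le\|X\|_1+\sum_{i=0}^{N-2}\|Z_{i+1}-Z_i\|_1\le4K+kN\le9kN .
\]

Lemma~\ref{lem:graph} now gives a graph with $O(k)$ cups and a ladder with $\delta=1/(6K)$, $\gamma=1$, $W=O(k^2N^2)$ and $D=O(k)$. Take $L=\lfloor3cK\rfloor$, so that $2L\delta\le c$, and take $m=\lceil W/k\rceil$. Choose the largest $k$ with $CkN\le\tau$, where $C$ is a sufficiently large constant. Then $mL+1=O(k^2N^3)$ is at most $\tau^3\le T$. Also $\eps\le\tau^{-2}$, which gives $(1-\eps)\gamma-4\eps W\ge1/2$. By Corollary~\ref{cor:cups}, the expected backlog is at least
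\[
\Omega(L/k)-c/2=\Omega(N)=\Omega(\tau/\log\tau).\qedhere
\]
\end{proof}

\end{document}
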